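\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\sU}{{\mathscr U}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Limits of polarizations and Brown's theorem]{Limits of
polarizations and \\ the $p$-adic analogue of Brown's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
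Boyarchenko and Sabitova proved that, for a nilpotent Lie group over
$\bQ_p$, the orbit method identifies the space of coadjoint orbits
homeomorphically with the space of irreducible smooth representations.
We give a short proof that works directly with the functions in an
induced representation. Both continuity and openness come from the
compactness of the Grassmannian, combined in the case of openness with
an elementary averaging argument. The proof is the same for all primes.
It needs no character formula, no orbit method for compact groups, and
no estimates for the Campbell-Hausdorff series.
\end{abstract}

\maketitle

\section*{Introduction}

Kirillov's orbit method \cite{kirillov} labels the irreducible unitary
representations of a simply connected real nilpotent Lie group $G$ by
the orbits of $G$ in the dual $\fg^*$ of its Lie algebra. Kirillov
showed that the resulting bijection $\fg^*/G\to\Gh$ is continuous, and
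Brown \cite{brown} showed that it is open. Joy \cite{joy} found a second
proof, which reduces convergence in $\Gh$ to convergence of
representations of varying subgroups of smaller dimension.

\medbreak

Over $\bQ_p$ the bijection is due to Moore \cite{moore}, and Boyarchenko
and Sabitova \cite[Theorem 3.1]{BS} proved that it is a homeomorphism.
They exhaust $G$ by uniform pro-$p$-subgroups, establish an orbit method
for these subgroups, and compare it with Kirillov's character formula
for $G$. The middle step rests on valuation estimates for Lie series,
with separate arguments for $p=2$, $p=3$ and $p\geq5$. Echterhoff and
Kl\"uver \cite{EK} later obtained the theorem for the unitary dual from
a general theory of locally compact nilpotent groups, using
$C^*$-algebras and Joy's method. These are the two proofs known to us;
the recent treatment in \cite[\S3]{maktouf} takes openness from
\cite{BS}.

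\medbreak

In this paper we deduce the theorem from the construction of the
representations by induction from polarizations. The idea for openness,
which is the harder half, is as follows. Let $\fh$ be a polarization at
$f$ and let $H=\exp\fh$. A representation close to the one attached to
$f$ contains an eigenvector for a large compact subgroup of $H$, and the
average of this vector over a fixed open subgroup of $G$ is nonzero. We
view the vector as a function on $G$ and find one point at which its
averages over a whole chain of open subgroups are all nonzero.
Evaluation at this point compares the two inducing characters. After
passing to a limit of polarizations, the characters agree wherever both
are defined, and linear algebra then produces the required convergence
of orbits.

\medbreak

We quote two results: the classification of irreducible representations,
which is needed to state the theorem, and Vergne's formula for a
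polarization. Neither involves the topology of $\Gh$. They are recalled
in Section \ref{s:setup}, along with some auxiliary facts that we prove.
Section \ref{s:proof} contains the proof of the theorem and ends with an
account of the ideas borrowed from earlier work.

\section{Induced representations and the Fell topology}\label{s:setup}

\subsection{The setup}
Let $p$ be any prime, let $\fg$ be a finite dimensional nilpotent Lie
algebra over $\bQ_p$, and let $G=\exp\fg$ be the group defined by the
Campbell-Hausdorff formula. For subalgebras $\fh,\fa,\dotsc$ of $\fg$ we
write $H,A,\dotsc$ for the corresponding closed subgroups. Put
$\fg^*=\Hom_{\bQ_p}(\fg,\bQ_p)$, and let $\fh^\perp\subseteq\fg^*$ be
the annihilator of $\fh$. A representation of $G$ is \emph{smooth} if
every vector has an open stabilizer, and $\Gh$ denotes the set of
isomorphism classes of irreducible smooth complex representations.

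Fix a nontrivial continuous character $\psi:\bQ_p\to\bC^\times$. Its
values are roots of unity, and its kernel is $p^m\bZ_p$ for some $m$.
For $f\in\fg^*$ put $\chi_f(e^x)=\psi(f(x))$. Note that $\chi_f(g)$ is a
locally constant function of the pair $(f,g)$.

A subalgebra $\fh$ is \emph{subordinate} to $f$ if $f([\fh,\fh])=0$. In
that case $\chi_f$ restricts to a character of $H$. We let $I(f,\fh)$ be
the space of functions $u:G\to\bC$ that are right invariant under some
open subgroup and satisfy
\[
u(hg)=\chi_f(h)\,u(g)\qquad(h\in H,\ g\in G).
\]
The group $G$ acts on it by right translations. A subordinate subalgebra
is a \emph{polarization} at $f$ if it is a maximal isotropic subspace
for the form $f([x,y])$.

Polarizations exist by Vergne's theorem (\cite{vergne}; see also
\cite[\S1.12]{dixmier}): if
$0=\fn_0\subset\fn_1\subset\dotsb\subset\fn_d=\fg$ are ideals with
$\dim\fn_i=i$, then
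\begin{equation}\label{e:vergne}
\fr_1+\dotsb+\fr_d,\qquad\text{where}\quad
\fr_i=\{x\in\fn_i \mid f([x,\fn_i])=0\},
\end{equation}
is a polarization at $f$. The orbit method bijection is defined by the
following result.

\begin{thm}[Kirillov, Moore]\label{t:moore}
If $\fh$ is a polarization at $f$, then $I(f,\fh)$ is irreducible. Its
class $\pi_f$ depends only on the orbit $Gf$, and $Gf\mapsto\pi_f$ is a
bijection $\fg^*/G\to\Gh$.
\end{thm}

For a proof in the smooth setting see \cite[Theorem 3.6]{matringe1}. It
is phrased there with compact induction, which gives the same space by
admissibility \cite[Corollary 3.3]{matringe1}; see also
\cite[\S2.2.2]{matringe2}.

\subsection{Fell topology}
We use the definition of Gelfand and Kazhdan, exactly as in
\cite[\S3.2]{BS}. Take an irreducible smooth representation $\pi$,
finitely many vectors $v_i$ and linear forms $\xi_i$ on its space, a
compact set $B\subset G$, and $\eps>0$. Let $\sU(\pi,B,v_i,\xi_i,\eps)$
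consist of those $\rho\in\Gh$ that admit vectors $w_i$ and linear forms
$\eta_i$ with
\begin{equation}\label{e:fell}
\bigl|\xi_i(\pi(g)v_i)-\eta_i(\rho(g)w_i)\bigr|<\eps
\qquad\text{for all $g\in B$ and all $i$.}
\end{equation}
These sets form a basis of neighborhoods of $\pi$ in the \emph{Fell
topology}. We give $\fg^*/G$ the quotient topology. Our goal is

\begin{thm}[Boyarchenko, Sabitova]\label{t:main}
The bijection $\fg^*/G\to\Gh$ of Theorem \ref{t:moore} is a
homeomorphism.
\end{thm}

\subsection{Auxiliary results}
The facts in this subsection are standard, but we include their proofs.

\begin{lem}\label{l:union}
Every compact subset of $G$ lies in a compact open subgroup. Hence $G$
is the union of an increasing sequence of such subgroups.
\end{lem}

\begin{proof}
In linear coordinates on $\fg$ adapted to a central series, inversion is
$s\mapsto-s$ and multiplication has the form
\[
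(s\cdot t)_m=s_m+t_m+R_m(s_1,\dotsc,s_{m-1},t_1,\dotsc,t_{m-1})
\]
with polynomials $R_m$. Choose $r_1,r_2,\dotsc>0$ in turn, so that $r_m$
bounds $|s_m|$ on the given compact set, and bounds $|R_m|$ when
$|s_i|,|t_i|\leq r_i$ for $i<m$. By the ultrametric inequality, the box
$\{s\mid |s_m|\leq r_m\text{ for all }m\}$ is a subgroup.
\end{proof}

\begin{lem}\label{l:grass}
Every sequence of subspaces $\fh_j\subseteq\fg$ has a subsequence along
which $\fh_j=T_j\fa$, where $\fa$ is a fixed subspace, $T_j\in GL(\fg)$,
and $T_j\to1$.
\end{lem}

\begin{proof}
Let $L\subset\fg$ be a $\bZ_p$-lattice. Every subspace meets $L$ in a
direct summand of $L$, so the compact group $GL(L)$ is transitive on the
subspaces of each dimension. Thus, along a subsequence, $\fh_j=S_j\fa'$
with $\fa'$ fixed and $S_j\to S$ in $GL(L)$. Take $\fa=S\fa'$ and
$T_j=S_jS^{-1}$.
\end{proof}

\begin{lem}\label{l:embed}
If $\fa$ is any subalgebra subordinate to $f$, then $\pi_f$ embeds in
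$I(f,\fa)$.
\end{lem}

\begin{proof}
It suffices to find a linear form $\lambda\neq0$ on the space of $\pi_f$
with $\lambda\circ\pi_f(a)=\chi_f(a)\lambda$ for all $a\in A$. Indeed,
sending $v$ to the function $g\mapsto\lambda(\pi_f(g)v)$ is then a
nonzero $G$-map, and $\pi_f$ is irreducible.

If $\fa=\fg$, then $\pi_f=\chi_f$ and $\lambda$ exists. Otherwise $\fa$
lies in an ideal $\fn$ of codimension one. Formula \eqref{e:vergne},
applied to a flag through $\fn$, gives a polarization $\fh$ of $\fg$ at
$f$ that contains a polarization $\fh'$ of $\fn$ at $f'=f|_\fn$.
Restricting functions from $G$ to $N$ is a nonzero $N$-map
$I(f,\fh)\to I(f',\fh')$, which is onto because its target is
irreducible. The target carries a form of the required kind by induction
on $\dim\fg$, and we pull it back.
\end{proof}

\begin{cor}[Pukanszky's condition]\label{c:puk}
If $\fh$ is a polarization at $f$, then $f+\fh^\perp\subseteq Gf$.
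\end{cor}

\begin{proof}
If $f'\in f+\fh^\perp$, then $\fh$ is subordinate to $f'$, so $\pi_{f'}$
embeds in $I(f',\fh)=I(f,\fh)$. Hence $\pi_{f'}=\pi_f$ and $f'\in Gf$ by
Theorem \ref{t:moore}.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\subsection{Some notation}\label{ss:notation}
Fix $f\in\fg^*$, a polarization $\fh$ at $f$, and a function
$v\in I(f,\fh)$ with $v(1)\neq0$. By Lemma \ref{l:union}, $G$ is the
union of compact open subgroups $G_0\subseteq G_1\subseteq\dotsb$.
Shrinking $G_0$, we may assume that it fixes $v$. Put
\[
C_j=H\cap G_j,\qquad K_j=\bigcap_{g\in G_j}gG_0g^{-1}.
\]
The compact groups $C_j$ increase to $H$. The groups
$G_0=K_0\supseteq K_1\supseteq\dotsb$ are open, since each is an
intersection of finitely many conjugates of $G_0$, and $C_j$ normalizes
$K_j$. On any smooth representation $\rho$ we have the projections
\[
P_j=\int_{K_j}\rho(k)\,dk,\qquad
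Q_j=\int_{C_j}\chi_f(c)^{-1}\rho(c)\,dc.
\]
The Haar measures have total mass $1$, and on each vector the integrals
reduce to finite sums. Define
\[
\sU_j=\{\rho\in\Gh\mid P_0Q_j\neq0\text{ on }\rho\}.
\]

\subsection{Proof of openness}\label{ss:open}

\begin{lem}\label{l:nbhd}
Each $\sU_j$ is a neighborhood of $\pi_f$.
\end{lem}

\begin{proof}
We have $(Q_jv)(1)=v(1)\neq0$. The $G_j$-translates of $v$ span a finite
dimensional space with a $G_j$-invariant inner product, on which $P_0$
and $Q_j$ are orthogonal projections. Since $P_0v=v$, we get
$(P_0Q_jv,v)=\|Q_jv\|^2>0$. So there is a linear form $\xi$ with
$\xi(P_0Q_jv)=1$.

Let $\rho\in\sU(\pi_f,G_j,v,\xi,1)$, with $w,\eta$ as in \eqref{e:fell}.
Put $g=kc$ there and average over $(k,c)\in K_0\times C_j$ with the
weight $\chi_f(c)^{-1}$. This gives $|1-\eta(P_0Q_jw)|<1$, whence
$\rho\in\sU_j$.
\end{proof}

The next lemma is the key step.

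\begin{lem}\label{l:key}
Every $\rho\in\sU_j$ is isomorphic to some $I(f',\fh')$, where $\fh'$ is
a polarization at $f'$ and
\begin{equation}\label{e:key}
\chi_{f'}(ck)=\chi_f(c)\qquad\text{whenever}\quad
0\leq i\leq j,\ \ c\in C_i,\ \ k\in K_i,\ \ ck\in H'.
\end{equation}
\end{lem}

\begin{proof}
Start with any realization $\rho=I(f',\fh')$ by a polarization. Choose
$u$ in the image of $Q_j$ with $P_0u\neq0$, and put $u_i=P_iu$ for
$0\leq i\leq j$. We have $u(gc)=\chi_f(c)u(g)$ for $c\in C_j$. Since
$C_i\subseteq C_j$ normalizes $K_i$, it follows that
\begin{equation}\label{e:eigen}
u_i(gck)=\chi_f(c)\,u_i(g)\qquad(g\in G,\ c\in C_i,\ k\in K_i).
\end{equation}

Pick $g_0$ with $u_0(g_0)\neq0$. Because $K_{i+1}\subseteq K_i$, the
number $u_i(g)$ is the mean value of $u_{i+1}$ on the coset $gK_i$. We
can therefore choose successively $g_{i+1}\in g_iK_i$ with
$u_{i+1}(g_{i+1})\neq0$. The last point $g_j$ lies in every coset
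$g_iK_i$, so $u_i(g_j)=u_i(g_i)\neq0$ for all $i\leq j$.

The left translation $u\mapsto u(g_j\,\cdot\,)$ is an isomorphism from
$I(f',\fh')$ onto the representation induced from the conjugate of
$(f',\fh')$ by $g_j^{-1}$. Passing to this conjugate, we may assume that
$g_j=1$. If now $ck\in H'$ is as in \eqref{e:key}, then by
\eqref{e:eigen}
\[
\chi_{f'}(ck)\,u_i(1)=u_i(ck)=\chi_f(c)\,u_i(1),
\]
and we can cancel $u_i(1)$.
\end{proof}

\begin{prop}\label{p:open}
For each $j\geq0$, let $\Om_j$ be a coadjoint orbit whose representation
lies in $\sU_j$. Then, along a subsequence, there are points of $\Om_j$
that converge to a point of $Gf$.
\end{prop}

\begin{proof}
Choose $f_j\in\Om_j$ and a polarization $\fh_j$ at $f_j$ satisfying
\eqref{e:key}. By Corollary \ref{c:puk}, we have
$f_j+\fh_j^\perp\subseteq\Om_j$. This inclusion and \eqref{e:key} are
unaffected if we add an element of $\fh_j^\perp$ to $f_j$.

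Let $L\subset\fg$ be a $\bZ_p$-lattice with $\exp L\subseteq K_0$. The
case $i=0$, $c=1$ of \eqref{e:key} shows that
$f_j(L\cap\fh_j)\subseteq\Ker\psi$. We modify $f_j$ by an element of
$\fh_j^\perp$ so that it vanishes on a complement of $L\cap\fh_j$ in
$L$. Then $f_j(L)\subseteq\Ker\psi$, so all the $f_j$ lie in one compact
set. By Lemma \ref{l:grass} we can pass to a subsequence along which
\[
f_j\to f_\infty,\qquad \fh_j=T_j\fa,\qquad T_j\to1.
\]

Let $x\in\fa\cap\fh$, and choose $i$ with $e^x\in C_i$. For large $j$ we
have $j\geq i$ and $e^{T_jx}\in H_j\cap e^xK_i$, so \eqref{e:key} gives
$\psi(f_j(T_jx))=\psi(f(x))$. In the limit,
$\psi(f_\infty(x))=\psi(f(x))$. This holds on the whole vector space
$\fa\cap\fh$, and therefore
\[
f_\infty-f\in(\fa\cap\fh)^\perp=\fa^\perp+\fh^\perp.
\]
Choose $\alpha\in\fa^\perp$ with $f_\infty+\alpha\in f+\fh^\perp$. The
points $f_j+\alpha\circ T_j^{-1}$ lie in
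$f_j+\fh_j^\perp\subseteq\Om_j$ and converge to $f_\infty+\alpha$, which
belongs to $Gf$ by Corollary \ref{c:puk}.
\end{proof}

Now let $U\subseteq\fg^*$ be a $G$-stable open set containing $f$. If
every $\sU_j$ contained a representation whose orbit lies in the closed
set $\fg^*\setminus U$, then this set would meet $Gf$ by Proposition
\ref{p:open}, which is impossible. So the image of $U$ in $\Gh$ contains
some $\sU_j$, and it is a neighborhood of $\pi_f$ by Lemma \ref{l:nbhd}.
As $f$ was arbitrary, the bijection $\fg^*/G\to\Gh$ is open.

\subsection{Proof of continuity}\label{ss:continuity}
It remains to show that $f\mapsto\pi_f$ is continuous on $\fg^*$.
Suppose it is not. Then there are a sequence $f_j\to f$ and a
neighborhood $\sU=\sU(\pi_f,B,v_i,\xi_i,\eps)$ containing none of the
$\pi_{f_j}$. Choose polarizations $\fh_j$ at $f_j$. By Lemma
\ref{l:grass} we may assume that $\fh_j=T_j\fa$ with $T_j\to1$. For
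$x,y\in\fa$ we have
\[
[x,y]=\lim T_j^{-1}[T_jx,T_jy]\in\fa,\qquad
f([x,y])=\lim f_j([T_jx,T_jy])=0.
\]
Thus $\fa$ is a subalgebra subordinate to $f$, and Lemma \ref{l:embed}
lets us realize $\pi_f$ inside $I(f,\fa)$.

The $v_i$ and their translates by elements of $B$ span a finite
dimensional space $W$ of functions on $G$. By Lemma \ref{l:union} there
is a compact open subgroup $K\supseteq B$ such that restriction to $K$
is injective on $W$. Consider the following condition on a pair
$(f',h)\in\fg^*\times K$:
\begin{equation}\label{e:equiv}
w(hk)=\chi_{f'}(h)\,w(k)\qquad\text{for all }w\in W,\ k\in K.
\end{equation}
It is an open condition, because the functions $w|_K$ factor through one
finite quotient of $K$ and $\chi_{f'}(h)$ is locally constant. It holds
for $(f,h)$ whenever $h\in A\cap K$. Since $K$ is compact and every
limit point of a sequence $h_j\in H_j\cap K$ lies in $A\cap K$, for
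large $j$ it holds for all pairs $(f_j,h)$ with $h\in H_j\cap K$.

Fix such a $j$. By \eqref{e:equiv}, each $w\in W$ gives a well defined
function $\widetilde w\in I(f_j,\fh_j)$, equal to zero outside $H_jK$,
with
\[
\widetilde w(hk)=\chi_{f_j}(h)\,w(k)\qquad(h\in H_j,\ k\in K).
\]
The linear map $w\mapsto\widetilde w$ is injective, and it sends
$\pi_f(g)v_i$ to $\pi_{f_j}(g)\widetilde v_i$ for $g\in B$. Choose
linear forms $\eta_i$ on $I(f_j,\fh_j)$ with
$\eta_i(\widetilde w)=\xi_i(w)$ for all $w\in W$. With
$w_i=\widetilde v_i$, the left side of \eqref{e:fell} is then zero.
Hence $\pi_{f_j}\in\sU$, a contradiction. This proves Theorem
\ref{t:main}. \qed

\subsection{Concluding remarks}
Several ideas above come from earlier work. The use of an exhaustion of
$G$ by compact open subgroups is taken from \cite{BS}, where it is
credited to Drinfeld, although we need no Lie-theoretic property of
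these subgroups. The second paragraph of the proof of Lemma \ref{l:nbhd}
follows the proof of \cite[Proposition 3.4]{BS}. The argument of
\S\ref{ss:continuity} is a smooth version of the classical proof of
continuity, which goes back to Kirillov \cite{kirillov} and to Fell's
work on induction from varying subgroups \cite{fell}. Varying subgroups
are also central in \cite{joy} and \cite{EK}. Comparing two characters
at a point where an equivariant function does not vanish is Mackey's
method, and the search for such a point in Lemma \ref{l:key} is modeled
on the study of supports of equivariant distributions, as in
\cite[\S6]{BZ}.

\medbreak

What we believe to be new is the proof of openness by Lemma \ref{l:key}
and Proposition \ref{p:open}. The point is that one polarization
satisfies \eqref{e:key} for all $i\leq j$ at once. The case $i=0$ keeps
the forms $f_j$ from escaping to infinity, and the remaining cases
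identify their limit. This replaces the first two sections of \cite{BS}
together with the character formula. It does not recover the orbit
method for profinite groups developed there, which is of independent
interest. Like the proof in \cite{BS}, it depends on compact open
subgroups, and we make no claim about real groups.

\end{document}
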